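\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\dC}{\mathbb{C}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\weak}{\rightsquigarrow}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\vect}{span}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of the heavy tailed circular law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a square matrix with i.i.d.\ complex entries of tail index
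$\alpha\in(0,2)$. Bordenave, Caputo and Chafa\"i proved that, after rescaling,
its empirical eigenvalue distribution converges almost surely to a law which
depends only on $\alpha$. We give a short and self-contained proof. The main
step bounds a fractional moment of $\det(MM^*+t^2)/\det(MM^*)$, where $M$ is
the shifted matrix, by an expansion in principal minors. This one bound
replaces the separate estimates on the smallest and the intermediate singular
values. The limit of the singular values is obtained by counting trees. The
proof also needs weaker hypotheses: the tail may be any regularly varying
function of index $-\alpha$, the phases of the entries are arbitrary, and a
H\"older condition on their law replaces the bounded density.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

Given an $n\times n$ complex matrix $M$, list its eigenvalues with
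multiplicities as $\lambda_1(M),\dots,\lambda_n(M)$, and its singular values
as $s_1(M)\geq\dots\geq s_n(M)$. The two probability measures
\[
\mu_M=\frac1n\sum_{i=1}^n\delta_{\lambda_i(M)}
\qquad\text{and}\qquad
\nu_M=\frac1n\sum_{i=1}^n\delta_{s_i(M)}
\]
are linked by Girko's identity: for all $z\in\dC$,
\begin{equation}\label{eq:girko}
\int\log|\lambda-z|\,\mu_M(d\lambda)=\frac1n\log|\det(M-z)|
=\int\log s\;\nu_{M-z}(ds).
\end{equation}

Let $X$ be the upper left $n\times n$ corner of an infinite array $(X_{ij})$
of i.i.d.\ complex random variables. For centered entries of variance one, the
circular law says that $\mu_{X/\sqrt n}$ tends almost surely (a.s.) to the
uniform law on the unit disc. It was proved in this generality by Tao and Vu
\cite{TV}, after the work of Girko, Bai and many others, for which we refer to
the survey \cite{BC}. The standard proof has two parts. One finds the limit of
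the singular values of the shifted matrix, and one then shows that the
singularities of the logarithm do not prevent passing to the limit in
\eqref{eq:girko}. The second part is the harder one.

For entries of infinite variance, the Hermitian problem was solved by Ben Arous
and Guionnet \cite{BAG}, and the singular values of $X$ were treated by
Belinschi, Dembo and Guionnet \cite{BDG}. The analogue of the circular law is
due to Bordenave, Caputo and Chafa\"i \cite{BCC}. This note gives a simpler
proof of their theorem.

\subsection{Main results}

Put $T(x)=\dP(|X_{11}|\geq x)$. We use two hypotheses, regular variation and
anti-concentration.
\begin{enumerate}
\item[(RV)] There is $\alpha\in(0,2)$ such that $T>0$ and
$T(xy)/T(y)\to x^{-\alpha}$ as $y\to\infty$, for all $x>0$.
\item[(AC)] There are $K,\kappa>0$ such that
$\dP(|X_{11}-w|<r)\leq Kr^\kappa$ for all $w\in\dC$ and $r>0$.
\end{enumerate}
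Under (RV), let $(a_n)$ be any positive sequence with $nT(a_n)\to1$. The usual
choice, for large $n$, is $a_n=\inf\{a>0:nT(a)\leq1\}$. Set
\[
A=a_n^{-1}X .
\]

\begin{thm}[Singular values]\label{th:sv}
Assume (RV) and let $z\in\dC$. Then a.s.\ $\nu_{A-z}$ converges weakly to a
probability measure $\nu_{\alpha,z}$ on $[0,\infty)$ which is determined by
$\alpha$ and $z$.
\end{thm}

\begin{thm}[Eigenvalues]\label{th:ev}
Assume (RV) and (AC). Then a.s.\ $\mu_A$ converges weakly to a probability
measure $\mu_\alpha$ on $\dC$ which is determined by $\alpha$. This measure is
rotation invariant, and in the sense of distributions
\[
\mu_\alpha=\frac1{2\pi}\Delta U_\alpha,
\qquad\text{where}\qquad
U_\alpha(z)=\int\log s\;\nu_{\alpha,z}(ds).
\]
\end{thm}

These statements contain theorems 1.1 and 1.2 of \cite{BCC}. Hypothesis (H1)
there is (RV) together with a limit law for the phase of a large entry.
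Hypothesis (H3), a bounded density on $\dR$ or on $\dC$, implies (AC) with
$\kappa=1$ or $\kappa=2$. Hypothesis (H2), that $T(x)\sim cx^{-\alpha}$, is
not needed.

In \cite{BCC}, theorem \ref{th:sv} comes from the local convergence of $A$ to
an unbounded operator on the Poisson weighted infinite tree. This requires a
self-adjointness criterion, and a recursive equation then shows that the phases
play no role. Theorem \ref{th:ev} requires in addition a polynomial bound on
the smallest singular value and two estimates on the distance from a row to a
subspace, one based on Talagrand's inequality and the other on a coupling with
a stable law. These are combined through the negative second moment identity
of \cite{TV}, and a further argument turns convergence in probability into
almost sure convergence. The same general scheme is followed for heavy tailed
Markov matrices \cite{BCCP}, for elliptic matrices \cite{CO}, and most recently
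for self-normalized matrices \cite{HL}.

We prove theorem \ref{th:sv} in section \ref{se:sv}. After the small and the
large entries are discarded, the matrix is sparse with bounded entries, and the
moment method applies. Truncation and tree counting are familiar tools for
heavy tailed matrices, see \cite{Z,BAG,M}, and the concentration argument is
that of \cite{GL,BCC}.

Theorem \ref{th:ev} is proved in section \ref{se:ev}. The point is that for
some small $p>0$, and for all $n$, $z$ and $t>0$,
\begin{equation}\label{eq:key}
\dE\prod_{i=1}^n\Bigl(1+\frac{t^2}{s_i(A-z)^2}\Bigr)^{p/2}
\leq\exp\bigl(Cnt^{p/2}\bigr).
\end{equation}
The product is the power $p/2$ of a sum of ratios of Gram determinants. Each
ratio is a product of inverse squared distances from a row to a span of other
rows, and the rows can be integrated out one at a time. So one crude distance
estimate suffices, and no individual singular value is ever bounded. Almost
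sure uniform integrability of the logarithm at $0$ follows from \eqref{eq:key}
by Markov's inequality.

Several ingredients of \eqref{eq:key} have precedents. The coefficient of $t^2$
in our expansion is the negative second moment identity of Tao and Vu
\cite{TV}. He and Cheng \cite{HC}, working on random sign matrices, also study
small singular values through principal minors of the inverse Gram matrix and
distances between rows and spans. The use of a fractional moment to tame a
singular denominator is borrowed from Aizenman and Molchanov \cite{AM}. Our
distance estimate rests on the symmetrization behind the Kolmogorov--Rogozin
inequality \cite{R}, and fractional inverse moments of distances for general
regularly varying entries appear in the work of Heiny and Louvaris \cite{HL}.
For entries of finite variance, other ways to control the determinant are due
to Sah, Sahasrabudhe and Sawhney \cite{SSS}, who expose rows and columns one at
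a time, and to Han and Song \cite{HS}, who compare the determinant with its
second moment and also use (AC). To our knowledge, \eqref{eq:key} and its use
in Hermitization are new.

Two remarks on scope are in order. The study of the density of $\mu_\alpha$ in
\cite[theorem 1.3]{BCC} is a separate result, which we neither use nor reprove.
Also, \eqref{eq:key} can fail when $X_{11}$ has an atom. For such entries,
convergence in probability is obtained in \cite{CO} when the tail is a pure
power.

\subsection{Notation}

We write $\weak$ for weak convergence, $\|\cdot\|$ for the Euclidean norm, and
we identify a scalar with the corresponding multiple of the identity matrix.
Constants $c,C>0$ may change from line to line. They may depend on the law of
$X_{11}$ and on the sequence $(a_n)$, but not on $n$, and $C_z$ may also depend
on $z$. The appendices state the textbook facts that we use and prove two
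standard lemmas.

\section{Convergence of the singular values}\label{se:sv}

In this section we assume (RV) only, and $z\in\dC$ is fixed.

\subsection{The truncated matrix}

For $0<\e<1$, let $B$ be the matrix with entries
$B_{ij}=A_{ij}\mathbf 1_{\{\e\leq|A_{ij}|<1/\e\}}$.

\begin{lem}[Moment method]\label{le:moments}
As $n\to\infty$, $\dE\nu_{B-z}$ converges weakly to a probability measure
$\nu^\e$ which is determined by $\alpha$, $z$ and $\e$.
\end{lem}

\begin{proof}
Here constants may depend on $\e$ and $z$. By lemma \ref{le:rv}(i), for
integers $a,b\geq0$ with $a+b\geq1$ we have
\begin{equation}\label{eq:m1}
\bigl|\dE\,B_{11}^a\overline B_{11}^{\,b}\bigr|
\leq\e^{-a-b}\,\dP(|A_{11}|\geq\e)\leq\frac{C^{a+b}}n,
\end{equation}
and for $a\geq1$,
\begin{equation}\label{eq:m2}
n\,\dE|B_{11}|^{2a}\to\alpha\int_\e^{1/\e}x^{2a-\alpha-1}\,dx .
\end{equation}
Let each of $B_1,\dots,B_\ell$ be either $B$ or $B^*$, and expand
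\[
\frac1n\,\dE\tr(B_1\cdots B_\ell)=\frac1n\sum_{i_1,\dots,i_\ell}
\dE\bigl[(B_1)_{i_1i_2}(B_2)_{i_2i_3}\cdots(B_\ell)_{i_\ell i_1}\bigr].
\]
To a term of this sum attach a connected multigraph $(V,E)$. Its vertex set is
$\{i_1,\dots,i_\ell\}$, and it has one edge between $i$ and $j$ for each
ordered pair $(i,j)$ such that $B_{ij}$ or $\overline B_{ij}$ occurs in the
term. Group the terms according to the partition of $\{1,\dots,\ell\}$ which
records the coincidences among the indices. There are at most $\ell^\ell$
partitions, and by independence each one contributes
\[
(n-1)(n-2)\cdots(n-|V|+1)\prod_{e\in E}
\dE\,B_{11}^{a_e}\overline B_{11}^{\,b_e},
\]
where $a_e$ and $b_e$ count the occurrences of the entry $e$ and of its
conjugate. By \eqref{eq:m1}, this is at most $C^\ell n^{|V|-1-|E|}$ in modulus.
Now $|E|\geq|V|-1$, with equality only for trees, so only trees contribute in
the limit. A closed walk on a tree crosses each edge equally often in both
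directions. On the edge of the entry $(i,j)$, a step from $i$ to $j$ yields
$B_{ij}$ and a step from $j$ to $i$ yields $\overline B_{ij}$. Hence $a_e=b_e$
for all $e$, and \eqref{eq:m2} applies. Therefore
$\frac1n\dE\tr(B_1\cdots B_\ell)$ converges, to a limit which is bounded by
$(C\ell)^\ell$ and depends on the law of the entries only through $\alpha$.

Expanding $((B-z)(B-z)^*)^k$ into $4^k$ terms, we see that
$\int s^{2k}\,\dE\nu_{B-z}(ds)$ tends to a limit $m_{2k}\leq(Ck)^{2k}$,
determined by $k,\alpha,z,\e$. Carleman's condition
$\sum_km_{2k}^{-1/(2k)}=\infty$ holds, so the symmetrizations of the measures
$\dE\nu_{B-z}$ converge weakly to the unique symmetric law with these even
moments.
\end{proof}

\subsection{Proof of theorem \ref{th:sv}}

Let $f:[0,\infty)\to[0,1]$ be nondecreasing and Lipschitz. Write $A=B+A'+A''$,
where $A'$ collects the entries of modulus less than $\e$, and $A''$ those of
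modulus at least $1/\e$. By \eqref{eq:rank} and \eqref{eq:hw},
\[
\Bigl|\int f\,d\nu_{A-z}-\int f\,d\nu_{B-z}\Bigr|
\leq\frac{\rank A''}n+\Lip(f)\Bigl(\frac1n\sum_{i,j}|A'_{ij}|^2\Bigr)^{1/2}.
\]
The rank of $A''$ is at most the number of its nonzero entries. Taking
expectations and using lemmas \ref{le:rv}(i) and \ref{le:moments}, we get
\begin{equation}\label{eq:approx}
\limsup_{n\to\infty}\Bigl|\dE\int f\,d\nu_{A-z}-\int f\,d\nu^\e\Bigr|
\leq\e^\alpha+\Lip(f)\Bigl(\frac{\alpha\,\e^{2-\alpha}}{2-\alpha}\Bigr)^{1/2}.
\end{equation}
With $f(s)=\min(1,(s-x)_+)$, where $\e$ is small and then $x$ is large, this
shows that $(\dE\nu_{A-z})_n$ is tight. It also shows that any limit point
$\nu$ satisfies $\int f\,d\nu=\lim_{\e\to0}\int f\,d\nu^\e$ for all $f$ as
above. So $\dE\nu_{A-z}$ converges weakly to a probability measure
$\nu_{\alpha,z}$ determined by $\alpha$ and $z$.

The rows of $A$ are independent, and by \eqref{eq:rank} changing one of them
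changes $\int f\,d\nu_{A-z}$ by at most $1/n$. McDiarmid's bounded differences
inequality \cite{McD} gives, for $u>0$,
\[
\dP\Bigl(\Bigl|\int f\,d\nu_{A-z}-\dE\int f\,d\nu_{A-z}\Bigr|\geq u\Bigr)
\leq2e^{-2nu^2}.
\]
By the Borel--Cantelli lemma, a.s.\
$\int f\,d\nu_{A-z}\to\int f\,d\nu_{\alpha,z}$ for all the functions
$f(s)=\min(1,m(s-x)_+)$ with $m\geq1$ an integer and $x$ rational. This implies
$\nu_{A-z}\weak\nu_{\alpha,z}$. \qed

\section{Convergence of the spectral measure}\label{se:ev}

We now assume (RV) and (AC). Since (AC) remains true when $\kappa$ is decreased
and $K$ is replaced by $\max(K,1)$, we may suppose that $\kappa\leq\alpha/2$.
Set
\[
p=\kappa/4,\qquad\text{so that}\qquad 0<p<\min(\alpha,1).
\]
Fix $z\in\dC$. Let $R_1,\dots,R_n$ be the rows of $M=A-z$, and write
$s_i=s_i(M)$. We use repeatedly that $x\mapsto x^{p/2}$ and $x\mapsto x^p$ are
subadditive on $[0,\infty)$.

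\subsection{Large singular values}

\begin{lem}[Large singular values]\label{le:large}
For all $n$ and all $t>0$,
\[
\dE\prod_{i=1}^n(1+t^2s_i^2)^{p/2}\leq\exp(C_znt^p).
\]
\end{lem}

\begin{proof}
The product is $\det(1+t^2MM^*)^{p/2}$, which is at most
$\prod_i(1+t^p\|R_i\|^p)$ by Hadamard's inequality \eqref{eq:hadamard}. As the
rows are independent, it suffices to show that $\dE\|R_i\|^p\leq C_z$.
Separating the entries of modulus less than $1$ from the others, and using
$x^{p/2}\leq1+x$, we find
\[
\|R_i\|^p\leq|z|^p+1+\sum_{j=1}^n|A_{ij}|^2\mathbf 1_{\{|A_{ij}|<1\}}
+\sum_{j=1}^n|A_{ij}|^p\mathbf 1_{\{|A_{ij}|\geq1\}}.
\]
Both sums have bounded expectation by lemma \ref{le:rv}(i), because
$p<\alpha<2$.
\end{proof}

\subsection{Distance from a row to a subspace}

\begin{prop}[Inverse moment of the distance]\label{pr:dist}
For every row $R$ of $M$ and every deterministic subspace $W\subset\dC^n$ of
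codimension $k\geq1$,
\[
\dE\dist(R,W)^{-p}\leq C\,\frac nk .
\]
\end{prop}

\begin{proof}
Let $v_1,\dots,v_n$ be the orthogonal projections of the coordinate vectors on
$W^\perp$. Then $a_n\dist(R,W)=\|\sum_j\xi_jv_j-w\|$, where the $\xi_j$ are
independent copies of $X_{11}$ and $w$ is deterministic. Set
\[
\delta=\sqrt{\frac k{2n}},\qquad J=\{j:\|v_j\|\geq\delta\},\qquad
Q(r)=\dP\Bigl(\Bigl\|\sum_j\xi_jv_j-w\Bigr\|<\delta r\Bigr).
\]
Since $\|v_j\|\leq1$ and $\sum_j\|v_j\|^2=k$, we have $|J|\geq k/2$. We bound
$Q$ in two ways.

First, fix $j\in J$ and condition on all the variables but $\xi_j$. The event
defining $Q(r)$ then confines $\xi_j$ to an open disc of radius $r$, so by (AC),
\begin{equation}\label{eq:q1}
Q(r)\leq Kr^\kappa\qquad(r>0).
\end{equation}

Second, let $r\geq1$. Take an independent copy $(\xi_j')$ of $(\xi_j)$ and
independent uniform signs $(\sigma_j)$. The variables
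$\frac12(\xi_j+\xi_j')+\frac12\sigma_j(\xi_j-\xi_j')$ are again independent
copies of $X_{11}$, so we may use them to compute $Q(r)$. Let $N$ be the number
of $j\in J$ such that $|\xi_j-\xi_j'|\geq2r$. For these indices, the vector
$\frac12(\xi_j-\xi'_j)v_j$ has norm at least $\delta r$. Conditioning on
everything but their signs, the Littlewood--Offord lemma \ref{le:lo} gives
$Q(r)\leq C\,\dE(N+1)^{-1/2}$. The variable $N$ is binomial with parameters
$|J|$ and $q$, where, if $m$ is a median of $|X_{11}|$,
\[
q=\dP(|\xi_1-\xi_1'|\geq2r)\geq\tfrac12\,T((m+2)r)\geq c\,T(r)
\]
by (RV). Since $\dE(N+1)^{-1}\leq1/(|J|q)$ and $nT(a_n)\geq c$, we obtain
\[
Q(r)^2\leq\frac C{k\,T(r)}\leq C\,\frac nk\,\frac{T(a_n)}{T(r)} .
\]
Use lemma \ref{le:rv}(ii) if $r\leq a_n$, and the trivial bound $Q\leq1$ if
$r>a_n$. This gives
\begin{equation}\label{eq:q2}
Q(r)^2\leq C\,\frac nk\Bigl(\frac r{a_n}\Bigr)^\kappa\qquad(r\geq1).
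\end{equation}

For $r\geq1$ we have $Q(r)^3\leq Q(r)^2$, and for $r\leq1$ we have
$Q(r)^3\leq Q(r)Q(1)^2$. Hence \eqref{eq:q1} and \eqref{eq:q2} yield
$Q(r)^3\leq C\frac nk(r/a_n)^\kappa$ for all $r>0$. Taking $r=a_nu/\delta$,
\[
\dP(\dist(R,W)<u)\leq C\Bigl(\frac nk\Bigr)^{\frac13+\frac\kappa6}u^{\kappa/3}
\leq C\,\frac nk\,u^{4p/3}\qquad(u>0).
\]
Therefore $\dE\dist(R,W)^{-p}\leq1+C\frac nk\int_1^\infty x^{-4/3}\,dx$.
\end{proof}

\subsection{Small singular values}

By proposition \ref{pr:dist} and independence, a.s.\ no row of $M$ lies in the
span of the others. Thus $M$ is a.s.\ invertible. We now prove \eqref{eq:key}.

\begin{prop}[Small singular values]\label{pr:small}
For all $n$ and all $t>0$,
\[
\dE\prod_{i=1}^n(1+t^2s_i^{-2})^{p/2}\leq\exp(Cnt^{p/2}).
\]
\end{prop}

\begin{proof}
For $I\subset\{1,\dots,n\}$, let $G(I)$ be the Gram determinant of the rows
$(R_i)_{i\notin I}$, equal to $1$ if there are none. These are the principal
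minors of $MM^*$, so
\begin{equation}\label{eq:minors}
\prod_{i=1}^n(1+t^2s_i^{-2})=\frac{\det(MM^*+t^2)}{\det(MM^*)}
=\sum_It^{2|I|}\,\frac{G(I)}{G(\varnothing)} .
\end{equation}
Fix $I=\{i_1,\dots,i_k\}$, and for $1\leq j\leq k$ put
\[
W_j=\vect\{R_i:i\notin\{i_1,\dots,i_j\}\},\qquad d_j=\dist(R_{i_j},W_j).
\]
Removing a vector from a family divides the Gram determinant by the squared
distance from that vector to the span of the others. Removing
$R_{i_1},\dots,R_{i_k}$ in this order, we get
\[
G(I)/G(\varnothing)=(d_1\cdots d_k)^{-2}.
\]
The subspace $W_j$ has a.s.\ codimension $j$, and neither $W_j$ nor
$d_{j+1},\dots,d_k$ involves the row $R_{i_j}$. We can thus integrate over
$R_{i_1}$, then over $R_{i_2}$, and so on, applying proposition \ref{pr:dist}
each time:
\[
\dE(d_1\cdots d_k)^{-p}\leq\prod_{j=1}^k\frac{Cn}j=\frac{(Cn)^k}{k!}.
\]
Raise \eqref{eq:minors} to the power $p/2$, use subadditivity and take
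expectations. This gives
\[
\dE\prod_{i=1}^n(1+t^2s_i^{-2})^{p/2}
\leq\sum_{k=0}^n\binom nk\frac{(Cnt^p)^k}{k!}
\leq\sum_{k=0}^\infty\Bigl(\frac{(n\sqrt{Ct^p})^k}{k!}\Bigr)^2
\leq\exp\bigl(2n\sqrt{Ct^p}\bigr).\qedhere
\]
\end{proof}

\subsection{Uniform integrability}

For $0<t\leq1$, define
\[
f_t(s)=\frac12\log\frac{s^2+t^2}{1+t^2s^2},\qquad
h_t(s)=\frac12\log(1+t^2s^2)+\frac12\log(1+t^2s^{-2}).
\]
The function $f_t$ is bounded and continuous on $[0,\infty)$. The difference
$\log s-f_t(s)$ equals the first term of $h_t(s)$ minus the second, so
\begin{equation}\label{eq:split}
|\log s-f_t(s)|\leq h_t(s).
\end{equation}

\begin{cor}[Uniform integrability]\label{co:ui}
For every $z\in\dC$ and $0<t\leq1$, a.s.
\[
\limsup_{n\to\infty}\int h_t\,d\nu_{A-z}\leq C_zt^{p/2}.
\]
\end{cor}

\begin{proof}
If positive random variables $Z_n$ satisfy $\dE Z_n\leq e^{bn}$, then
$\dP(Z_n>n^2e^{bn})\leq n^{-2}$, so a.s.\ $\limsup\frac1n\log Z_n\leq b$ by the
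Borel--Cantelli lemma. Apply this to the products in lemma \ref{le:large} and
proposition \ref{pr:small}, add the two bounds and divide by $p$.
\end{proof}

\subsection{Proof of theorem \ref{th:ev}}

Let $U_n(z)=\frac1n\log|\det(A-z)|$, and fix $z$. As $h_t$ is nonnegative and
lower semicontinuous, theorem \ref{th:sv} and corollary \ref{co:ui} imply
$\int h_t\,d\nu_{\alpha,z}\leq C_zt^{p/2}$. By \eqref{eq:split}, the integral
defining $U_\alpha(z)$ converges absolutely, and
\[
|U_n(z)-U_\alpha(z)|\leq
\Bigl|\int f_t\,d\nu_{A-z}-\int f_t\,d\nu_{\alpha,z}\Bigr|
+\int h_t\,d\nu_{A-z}+\int h_t\,d\nu_{\alpha,z}.
\]
The right hand side has a.s.\ upper limit at most $2C_zt^{p/2}$. Letting
$t\to0$ along a sequence, we find that a.s.\ $U_n(z)\to U_\alpha(z)$. The
function $U_\alpha$ is Borel, being the iterated limit of the continuous
functions $z\mapsto\dE\int f_t\,d\nu_{A-z}$. So by Fubini's theorem, a.s.\
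$U_n\to U_\alpha$ Lebesgue almost everywhere.

Moreover, Weyl's inequality \eqref{eq:weyl} and corollary \ref{co:ui}, with
$z=0$ and $t=1$, show that a.s.
\[
\sup_n\int\log(1+|\lambda|^2)\,\mu_A(d\lambda)
\leq\sup_n\int\log(1+s^2)\,\nu_A(ds)<\infty .
\]
By \eqref{eq:girko} and lemma \ref{le:pot}, the distribution
$\mu_\alpha=\frac1{2\pi}\Delta U_\alpha$ is a probability measure and a.s.\
$\mu_A\weak\mu_\alpha$. This measure is determined by $\alpha$, since
$U_\alpha$ is. Finally, if $|\omega|=1$, the variables $\omega X_{ij}$ satisfy
the same hypotheses. Hence a.s.\ $\mu_{\omega A}\weak\mu_\alpha$ as well, and
$\mu_\alpha$ is rotation invariant. \qed

\appendix

\section{Logarithmic potentials}

The next lemma is the deterministic step in Girko's method. Variants of it can
be found in \cite{TV,BC}.

\begin{lem}[From potentials to measures]\label{le:pot}
Let $(\mu_n)$ be probability measures on $\dC$ such that
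$\sup_n\int\log(1+|\lambda|^2)\,\mu_n(d\lambda)<\infty$. Suppose that
$U_n(z)=\int\log|\lambda-z|\,\mu_n(d\lambda)$ converges to $U(z)$ for almost
every $z$. Then $U$ is locally integrable, $\mu=\frac1{2\pi}\Delta U$ is a
probability measure, and $\mu_n\weak\mu$.
\end{lem}

\begin{proof}
On a disc $D$, the function $z\mapsto\log|\lambda-z|$ has $L^2$ norm at most
$C_D(1+\log(1+|\lambda|^2))$. By Minkowski's inequality, $(U_n)$ is bounded in
$L^2(D)$. It is thus uniformly integrable on $D$, and $U_n\to U$ in $L^1(D)$.
Consequently $\mu_n=\frac1{2\pi}\Delta U_n\to\frac1{2\pi}\Delta U$ in the sense
of distributions. The moment bound makes $(\mu_n)$ tight, and the lemma follows.
\end{proof}

\section{Classical matrix inequalities}

Let $M,M'$ be $n\times n$ complex matrices. The following facts are classical,
see \cite{HJ1,HJ2}. If $M-M'$ has rank $r$, then $s_{i+r}(M)\leq s_i(M')$ for
$1\leq i\leq n-r$, and symmetrically. Hence, for $f$ nondecreasing with values
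in $[0,1]$,
\begin{equation}\label{eq:rank}
\Bigl|\int f\,d\nu_M-\int f\,d\nu_{M'}\Bigr|\leq\frac{\rank(M-M')}n .
\end{equation}
The Hoffman--Wielandt inequality for singular values reads
$\sum_i(s_i(M)-s_i(M'))^2\leq\sum_{i,j}|M_{ij}-M'_{ij}|^2$. Hence, for $f$
Lipschitz,
\begin{equation}\label{eq:hw}
\Bigl|\int f\,d\nu_M-\int f\,d\nu_{M'}\Bigr|
\leq\Lip(f)\Bigl(\frac1n\sum_{i,j}|M_{ij}-M'_{ij}|^2\Bigr)^{1/2}.
\end{equation}
Hadamard's inequality states that for $H$ positive semidefinite,
\begin{equation}\label{eq:hadamard}
\det H\leq\prod_iH_{ii}.
\end{equation}
Weyl's inequality states that
$\sum_i\varphi(|\lambda_i(M)|)\leq\sum_i\varphi(s_i(M))$ whenever $\varphi$ is
continuous and increasing on $[0,\infty)$ and $x\mapsto\varphi(e^x)$ is convex.
In particular,
\begin{equation}\label{eq:weyl}
\sum_i\log(1+|\lambda_i(M)|^2)\leq\sum_i\log(1+s_i(M)^2).
\end{equation}

\section{Auxiliary lemmas}

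Under (RV) we have $n\dP(|A_{11}|\geq x)\to x^{-\alpha}$ for all $x>0$. Part
(i) below follows from this and, for $u=0$ or $v=\infty$, from Karamata's
theorem on truncated moments \cite[section VIII.9]{F}. Part (ii) is Potter's
bound \cite[theorem 1.5.6]{BGT}.

\begin{lem}[Regular variation]\label{le:rv}
Assume (RV).
\begin{enumerate}
\item[(i)] Let $q\geq0$ and $0\leq u<v\leq\infty$. If the integral on the right
is finite, then
\[
\lim_{n\to\infty}n\,\dE\bigl[|A_{11}|^q\mathbf 1_{\{u\leq|A_{11}|<v\}}\bigr]
=\alpha\int_u^vx^{q-\alpha-1}\,dx .
\]
\item[(ii)] If $0<\kappa<\alpha$, there is $C$ such that
$T(y)/T(x)\leq C(x/y)^\kappa$ for all $1\leq x\leq y$.
\end{enumerate}
\end{lem}

The last lemma is Kleitman's theorem \cite{K} without its sharp constant. We
include a Fourier proof in the manner of Esseen \cite{E}. It is applied above
in $\dC^n\simeq\dR^{2n}$.

\begin{lem}[Littlewood--Offord]\label{le:lo}
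Let $\rho>0$, $N\geq0$, and let $w,u_1,\dots,u_N\in\dR^d$ with
$\|u_j\|\geq\rho$ for all $j$. If $\sigma_1,\dots,\sigma_N$ are independent
uniform signs, then for an absolute constant $C$,
\[
\dP\Bigl(\Bigl\|\sum_j\sigma_ju_j-w\Bigr\|<\rho\Bigr)\leq\frac C{\sqrt{N+1}} .
\]
\end{lem}

\begin{proof}
We may assume $\rho=1$ and $N\geq1$. Put $S=\sum_j\sigma_ju_j-w$, and let $g$
be an independent standard Gaussian vector in $\dR^d$. Integrating over the
signs and using the inequality between geometric and arithmetic means,
\[
e^{-1/2}\,\dP(\|S\|<1)\leq\dE e^{-\|S\|^2/2}=\dE e^{i\langle g,S\rangle}
\leq\dE\prod_j|\cos\langle g,u_j\rangle|
\leq\frac1N\sum_j\dE|\cos\langle g,u_j\rangle|^N .
\]
The variable $\langle g,u_j\rangle$ has a unimodal density bounded by
$(2\pi)^{-1/2}$. Modulo $\pi$, its density is therefore at most
$(2\pi)^{-1/2}+\pi^{-1}\leq1$. Since $\cos x\leq e^{-x^2/2}$ for
$|x|\leq\pi/2$, each expectation in the last sum is at most
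$\int_{\dR}e^{-Nx^2/2}\,dx=\sqrt{2\pi/N}$.
\end{proof}

\end{document}
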